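\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[The Maryland transition]{A Short Proof of the Arithmetic Spectral Transition for the Maryland Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jitomirskaya and Liu determined the spectral decomposition of the Maryland model for all parameters: the spectrum is singular continuous where the Lyapunov exponent is below an arithmetic index $\delta(\alpha,\theta)$, and pure point where it is above. We give a short, self-contained proof. Both sides of the transition come from one approximate three-term relation whose step is a continued fraction denominator $q$ of the frequency. At a fixed site, the relation confines the generalized eigenvalues above the threshold to a countable set. At a site $q$ steps away, it excludes eigenvalues below the threshold. The proof uses no transfer matrices and does not require solving a cohomological equation.
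\end{abstract}

\maketitle

\section{Introduction}

Consider the self-adjoint operator
\begin{equation}\label{model}
(hu)_m=u_{m+1}+u_{m-1}+\lambda\tan\pi(\theta+m\alpha)\,u_m
\end{equation}
on its maximal domain in $\ell^2(\Z)$. Throughout, $\lambda>0$, $\alpha$ is irrational, and $\theta\notin 1/2+\alpha\Z+\Z$. This is the Maryland model of Grempel, Fishman and Prange \cite{GFP}. Its Lyapunov exponent $\gamma=\gamma_\lambda(E)>0$ and its integrated density of states $k=k_\lambda(E)\in(0,1)$ are known explicitly \cite{GFP,FP,Simon}: they form the unique solution, in these ranges, of
\begin{equation}\label{gk}
E+i\lambda=-2\cosh(\gamma-i\pi k).
\end{equation}
We use nothing else about $\gamma$ and $k$. Eliminating one unknown at a time gives
\begin{equation}\label{explicit}
4\cosh\gamma=|E+2+i\lambda|+|E-2+i\lambda|,\qquad
E=-\cot(\pi k)\sqrt{\lambda^2+4\sin^2\pi k}.
\end{equation}
Thus $\gamma_\lambda$ is continuous, even, and strictly increasing in $|E|$, and $E$ is a smooth function of $k$.

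Write $\|x\|=\operatorname{dist}(x,\Z)$, denote the convergents of $\alpha$ by $p_n/q_n$, and set
\begin{equation}\label{delta}
\delta=\delta(\alpha,\theta)=\limsup_{n\to\infty}\frac{\ln\big(q_{n+1}\|q_n(\theta-1/2)\|\big)}{q_n}\in[-\infty,\infty].
\end{equation}
As usual, $\sigma_{pp}(h)$ is the closure of the set of eigenvalues. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Jitomirskaya--Liu \cite{JL}]\label{main}
For every $\lambda,\alpha,\theta$ as above,
\begin{enumerate}
\item $\sigma_{sc}(h)=\overline{\{E:\gamma_\lambda(E)<\delta(\alpha,\theta)\}}$,
\item $\sigma_{pp}(h)=\{E:\gamma_\lambda(E)\ge\delta(\alpha,\theta)\}$,
\item $\sigma_{ac}(h)=\emptyset$.
\end{enumerate}
\end{theorem}

Let us recall the earlier proofs. Localization for Diophantine $\alpha$ is due to Figotin--Pastur \cite{FP} and Simon \cite{Simon}, and part (3) follows from a theorem of Simon and Spencer \cite{SS}. Simon also proved results on both sides of the transition for almost every $\theta$, in terms of $\beta(\alpha)=\limsup q_n^{-1}\ln q_{n+1}$. The proof of the full theorem in \cite{JL} has two separate halves. Eigenvalues are excluded by a Gordon argument for singular cocycles, which needs uniform bounds on transfer matrices, an estimate on products of cosines, and a special treatment of the site closest to the pole. Point spectrum is obtained from the Cayley transform, by estimating Birkhoff sums along suitable multiples of $q_n$ and then solving a cohomological equation with very small denominators.

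The first half was extended to meromorphic potentials in \cite{JY1}. The second was reproved by Green's function methods in \cite{JY2} for Diophantine $\alpha$, and in \cite{HJY} for all parameters; the latter proof is much longer, and it describes the eigenfunctions scale by scale. The results of \cite{JK1,JK2,JLS} apply to general monotone potentials, but their threshold is $\beta(\alpha)$ rather than $\delta(\alpha,\theta)$.

Our argument also gives the \emph{quantization conditions} of \cite{JL}. Let
\[
Q=\{E:\ k_\lambda(E)\in\theta-1/2+\alpha\Z+\Z\}.
\]
By \eqref{explicit}, this set is countable.

\begin{theorem}\label{quant}
For every $\lambda,\alpha,\theta$ as above,
\begin{enumerate}
\item the spectral measures of $h$ are carried by $\{E:\|q_n(k_\lambda(E)-\theta+1/2)\|\to0\}$,
\item every eigenvalue of $h$ belongs to $Q$,
\item $E$ is an eigenvalue with an exponentially decaying eigenfunction if and only if $E\in Q$ and $\gamma_\lambda(E)>\delta(\alpha,\theta)$.
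\end{enumerate}
\end{theorem}

\begin{remark}
This is contained in \cite{JL}, except that part (2) now also covers the transition energies, where $\gamma_\lambda(E)=\delta(\alpha,\theta)$.
\end{remark}

To pass from spectral types to the equalities in Theorem \ref{main}, one more result of \cite{JL} is needed. We reprove it in a few lines.

\begin{theorem}\label{full}
$\sigma(h)=\R$.
\end{theorem}

Our starting point is the Cayley transform of \cite{GFP,FP,Simon}. From \cite{Simon} and \cite[\S3]{JL} we also take the idea of iterating the transformed equation to constrain $k$, and from \cite[\S3]{JL} the observation that $\delta$ enters through a factor $\sin\pi q_nk$. The new step is Lemma \ref{key}: we iterate exactly $q_n$ times, keep the leading term, and bound the error on the scale $o(q_n/q_{n+1})$. The leading term rules out eigenvalues when $\gamma<\delta$, much as one dominant Fourier mode does in criteria for weak mixing of special flows (see \cite{FW}). This replaces the whole Gordon argument. When $\gamma>\delta$, the error is small enough to force $E\in Q$ by an elementary property of continued fractions. A measure carried by a countable set is pure point, so no eigenfunction has to be constructed.

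Section \ref{sc} contains the three-term relation and treats the region $\gamma<\delta$. Section \ref{pp} treats the region $\gamma>\delta$, and Section \ref{end} completes the proofs of Theorems \ref{main} and \ref{full}. Theorem \ref{quant}, which is not needed for the main theorem, is proved in Section \ref{decay}.

\section{Singular continuous spectrum}\label{sc}

The goal of this section is the following statement.

\begin{theorem}\label{thmsc}
The operator $h$ has no absolutely continuous spectrum, and it has no eigenvalues in $\{E:\gamma_\lambda(E)<\delta\}$.
\end{theorem}

We begin with two standard facts. Call $E\in\R$ a \emph{generalized eigenvalue} if the difference equation $hu=Eu$ has a nonzero polynomially bounded solution.

\begin{lemma}[Schnol's theorem; see \cite{Ber}]\label{schnol}
If $\mu$ is the spectral measure of $h$ and a vector in $\ell^2(\Z)$, then $\mu$-almost every $E$ is a generalized eigenvalue.
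\end{lemma}

The usual proof does not need a bounded potential; it is recalled in the Appendix.

The second fact is the Cayley transform. Fix $E\in\R$ and put
\[
\phi=\theta-1/2,\qquad t=k-\phi,
\]
so that $E\in Q$ means $t\in\alpha\Z+\Z$. Define
\[
(Sc)_m=c_{m-1},\qquad (Tc)_m=e^{2\pi im\alpha}c_m,\qquad \Delta=S+S^{-1},\qquad U=e^{2\pi i\phi}T,
\]
and note that $TST^{-1}=e^{2\pi i\alpha}S$. For $s\ge0$, let $X_s$ be the Banach space of sequences with finite norm $|c|_s=\sup_m|c_m|/(1+|m|)^s$. We write $|\cdot|_s$ for the operator norm as well. Then $T$ is an isometry and $|S^j|_s\le(1+|j|)^s$.

By \eqref{gk}, the number $w=-e^{-\gamma+i\pi k}$ satisfies $w+w^{-1}=E+i\lambda$. Let
\begin{equation}\label{Z}
Z=\sum_{j\ne0}z_jS^j,\qquad z_j=\frac{w^{|j|}-\bar w^{|j|}}{|j|},\qquad\text{so that}\qquad |z_j|=\frac{2e^{-\gamma|j|}\,|\sin\pi jk|}{|j|}.
\end{equation}
The operator $Z$ is bounded on each $X_s$ and skew-adjoint on $\ell^2$.

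\begin{lemma}[cf.\ \cite{GFP,FP,Simon}]\label{cayley}
On $\ell^2$ and on each $X_s$, the operator $\Delta-E-i\lambda$ is invertible and
\begin{equation}\label{factor}
(h-E)(1-U)=(\Delta-E-i\lambda)(e^{2\pi ik}e^Z-U).
\end{equation}
If $hu=Eu$ has a nonzero solution $u\in X_s$, then $c=(E+i\lambda-\Delta)u\in X_s$ is nonzero and
\begin{equation}\label{ceq}
Tc=e^{2\pi it}e^Zc.
\end{equation}
\end{lemma}

\begin{proof}
The potential in \eqref{model} is $V=i\lambda(1+U)(1-U)^{-1}$, so
\[
(h-E)(1-U)=(\Delta-E+i\lambda)-(\Delta-E-i\lambda)U.
\]
Since $|w|<1$, the logarithmic series gives
\[
\Delta-E-i\lambda=-w^{-1}(1-wS)(1-wS^{-1})=-w^{-1}\exp\Big(-\sum_{j\ne0}\frac{w^{|j|}}{|j|}S^j\Big).
\]
The same formula with $\bar w$ in place of $w$ gives $\Delta-E+i\lambda$. As $w/\bar w=e^{2\pi ik}$, the first assertion follows. If $hu=Eu$, then $c=(V+i\lambda)u=2i\lambda(1-U)^{-1}u$. Hence $c\ne0$, and applying \eqref{factor} to $c$ gives \eqref{ceq}.
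\end{proof}

From now on we abbreviate
\[
p=p_n,\qquad q=q_n,\qquad \eta=q_n/q_{n+1}\le1,\qquad b=qz_q.
\]
The symbols $o$ and $O$ refer to $n\to\infty$, and constants $C$ do not depend on $n$. By the basic inequality for convergents and by \eqref{Z},
\begin{equation}\label{sizes}
|q\alpha-p|\le\eta/q,\qquad 4e^{-\gamma q}\|qk\|\le|b|\le2\pi e^{-\gamma q}\|qk\|.
\end{equation}
Here is the estimate on which the proof rests.

\begin{lemma}\label{key}
If $c\in X_s$ solves \eqref{ceq}, then, uniformly in $m\in\Z$,
\begin{equation}\label{three}
\big(e^{2\pi iq(m\alpha-t)}-1\big)c_m=b\,(c_{m-q}+c_{m+q})+o(\eta+|b|)\,(1+|m|)^s.
\end{equation}
\end{lemma}

\begin{proof}
The operators $T^rZT^{-r}$ are series in $S$, so they commute. Iterating \eqref{ceq} therefore gives
\begin{equation}\label{iter}
e^{-2\pi iqt}T^qc=e^{Z_q}c,\qquad Z_q=\sum_{r=0}^{q-1}T^rZT^{-r}=\sum_{j\ne0}z_jD(j\alpha)S^j,
\end{equation}
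where $D(x)=\sum_{r=0}^{q-1}e^{2\pi irx}$. We compare $D(j\alpha)$ with $D(jp/q)$, which equals $q$ if $q\mid j$ and $0$ otherwise. For all $j$,
\[
|D(j\alpha)-D(jp/q)|\le\pi q^2|j|\,|\alpha-p/q|\le\pi|j|\eta.
\]
For fixed $j\ne0$ and $q>|j|$, the same difference equals
\[
|D(j\alpha)|=\frac{|\sin\pi jq\alpha|}{|\sin\pi j\alpha|}\le\frac{\pi|j|}{|\sin\pi j\alpha|}\cdot\frac{\eta}{q}=o(\eta).
\]
Since $\sum_j|jz_j|(1+|j|)^s<\infty$, dominated convergence shows that
\[
\Big|Z_q-\sum_{\ell\ne0}qz_{\ell q}S^{\ell q}\Big|_s=o(\eta).
\]
By \eqref{Z} and $|\sin\ell x|\le|\ell\sin x|$, we have $|qz_{\ell q}|\le|b|e^{-\gamma(|\ell|-1)q}$. So the terms with $|\ell|\ge2$ have total norm $o(1)|b|$, and
\[
Z_q=b(S^q+S^{-q})+o(\eta+|b|)
\]
in operator norm. In particular $|Z_q|_s\le Cq^s|b|+o(\eta)$. Because $b$ is exponentially small in $q$ and $\eta\le1$, this gives $|Z_q|_s\to0$ and $|Z_q|_s^2=o(\eta+|b|)$. Hence
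\[
e^{Z_q}=1+b(S^q+S^{-q})+o(\eta+|b|).
\]
Substitute this into \eqref{iter} and take the $m$th coordinate.
\end{proof}

\begin{corollary}\label{cor}
If $hu=Eu$ has a nonzero solution in $X_s$, then for large $n$
\begin{align}
\|qt\|&\le Cq^s|b|+o(\eta),\label{est1}\\
\|qt\|&\le Cq^se^{-\gamma q}\|q\phi\|+o(\eta).\label{est2}
\end{align}
\end{corollary}

\begin{proof}
Take $c$ from Lemma \ref{cayley} and fix $m$ with $c_m\ne0$. By \eqref{three}, $\|q(m\alpha-t)\|\le Cq^s|b|+o(\eta)$. Since $\|qm\alpha\|\le|m|\eta/q=o(\eta)$, we get \eqref{est1}. By \eqref{sizes}, $|b|\le2\pi e^{-\gamma q}(\|qt\|+\|q\phi\|)$. Insert this into \eqref{est1} and absorb the term $Cq^se^{-\gamma q}\|qt\|$ into the left side to get \eqref{est2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsc}]
By \eqref{est2}, at every generalized eigenvalue $k$ belongs to
\[
N=\{x\in(0,1):\|q_n(x-\phi)\|\to0\}.
\]
The Lebesgue measure of $N$ is $\lim_n\int_N\cos2\pi q_n(x-\phi)\,dx$, which vanishes by the Riemann--Lebesgue lemma. Since $E$ is a smooth function of $k$, the generalized eigenvalues form a null set. Lemma \ref{schnol} gives $\sigma_{ac}(h)=\emptyset$.

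Now let $E$ be an eigenvalue. Then the sequence $c$ of Lemma \ref{cayley} is in $\ell^2$, and we may take $s=0$. Fix $m$ with $c_m\ne0$ and write \eqref{three} at the site $m+q$:
\[
\big(e^{2\pi iq((m+q)\alpha-t)}-1\big)c_{m+q}=b\,(c_m+c_{m+2q})+o(\eta+|b|).
\]
The coefficient of $c_{m+q}$ has modulus at most $2\pi(|m+q|\eta/q+\|qt\|)$, which is $O(\eta+|b|)$ by \eqref{est1}. Since $c_{m+q}$ and $c_{m+2q}$ tend to zero, we obtain $bc_m=o(\eta+|b|)$. Therefore, using \eqref{est1} once more,
\begin{equation}\label{eig}
b=o(\eta)\qquad\text{and}\qquad\|qt\|=o(\eta).
\end{equation}
By \eqref{sizes}, $\|q\phi\|\le\|qk\|+\|qt\|=o(\eta e^{\gamma q})$. Thus $q_{n+1}\|q_n\phi\|\le q_ne^{\gamma q_n}$ for all large $n$, and $\delta\le\gamma$.
\end{proof}

\section{The pure point spectrum}\label{pp}

\begin{theorem}\label{thmpp}
Every generalized eigenvalue with $\gamma_\lambda(E)>\delta$ belongs to $Q$. Consequently, the spectral measures of $h$ are pure point on $\{E:\gamma_\lambda(E)\ge\delta\}$.
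\end{theorem}

We need a known property of continued fractions (see \cite{Lar,KL} for results of this type), and include its proof.

\begin{lemma}\label{arith}
If $t\in\R$ and $\|q_nt\|=o(q_n/q_{n+1})$, then $t\in\alpha\Z+\Z$.
\end{lemma}

\begin{proof}
The sequences $(p_n)$ and $(q_n)$ satisfy $x_{n+1}=a_{n+1}x_n+x_{n-1}$, where the partial quotients obey $a_{n+1}\le q_{n+1}/q_n$. Let $r_n=q_nt+\varepsilon_n$ be an integer nearest to $q_nt$. By hypothesis, the integers
\[
r_{n+1}-a_{n+1}r_n-r_{n-1}=\varepsilon_{n+1}-a_{n+1}\varepsilon_n-\varepsilon_{n-1}
\]
tend to zero. Hence $(r_n)$ eventually satisfies the same recurrence. As $p_nq_{n-1}-p_{n-1}q_n=\pm1$, there are $m,\ell\in\Z$ with $r_n=mp_n+\ell q_n$ for all large $n$. Then $t=\lim r_n/q_n=m\alpha+\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpp}]
Let $E$ be a generalized eigenvalue with $\gamma>\delta$, and choose $\gamma'\in(\delta,\gamma)$. By \eqref{delta}, $\|q\phi\|\le e^{\gamma'q}\eta$ for large $n$. Then \eqref{est2} gives $\|qt\|=o(\eta)$, and $E\in Q$ by Lemma \ref{arith}.

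By Lemma \ref{schnol}, the restriction of any spectral measure to $\{\gamma_\lambda\ge\delta\}$ is therefore carried by $Q\cup\{\gamma_\lambda=\delta\}$. This set is countable, since $\gamma_\lambda$ takes each value at most twice.
\end{proof}

\section{The spectrum as a set. Proof of Theorems \ref{main} and \ref{full}}\label{end}

\begin{proof}[Proof of Theorem \ref{full}]
Fix $E\in\R$. The unitary operator $W=e^{2\pi ik}U^{-1}e^Z$ on $\ell^2$ satisfies $SWS^{-1}=e^{2\pi i\alpha}W$. Its spectrum is thus invariant under an irrational rotation, so it is the whole unit circle. In particular, $W-1$ is not bijective. By \eqref{factor},
\[
(h-E)(1-U)=(\Delta-E-i\lambda)\,U\,(W-1).
\]
Here $(\Delta-E-i\lambda)U$ is invertible, and $1-U=2i\lambda(V+i\lambda)^{-1}$ maps $\ell^2$ bijectively onto the domain of $h$. Hence $h-E$ is not a bijection from its domain to $\ell^2$, that is, $E\in\sigma(h)$.
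\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (3) is in Theorem \ref{thmsc}. By Theorems \ref{thmsc} and \ref{thmpp}, the spectral measures are singular continuous on $\{\gamma_\lambda<\delta\}$ and pure point on its complement. This gives the inclusions $\subseteq$ in (1) and (2).

By Theorem \ref{full}, every nonempty open interval has a nonzero spectral projection. So the open sets $\{\gamma_\lambda<\delta\}$ and $\{\gamma_\lambda>\delta\}$ lie in the closed sets $\sigma_{sc}(h)$ and $\sigma_{pp}(h)$, respectively, and so do their closures. Finally, the closure of $\{\gamma_\lambda>\delta\}$ is $\{\gamma_\lambda\ge\delta\}$, because $\gamma_\lambda$ is continuous and strictly increasing in $|E|$.
\end{proof}

\section{Exponential decay. Proof of Theorem \ref{quant}}\label{decay}

Part (1) follows from \eqref{est2} and Lemma \ref{schnol}. Part (2) follows from \eqref{eig} and Lemma \ref{arith}. For part (3) we use the cohomological equation, essentially as in \cite{Simon,JL}.

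Suppose that $\gamma>\delta$ and $t\in m\alpha+\Z$, and choose $\gamma'$ with $\max(\delta,0)<\gamma'<\gamma$. We claim that
\begin{equation}\label{allj}
\|j\phi\|\le Cje^{\gamma'j}\|j\alpha\|\qquad\text{for all }j\ge1.
\end{equation}
This is trivial if $\|j\alpha\|\ge1/(2j)$. Otherwise, Legendre's criterion (a fraction $r/j$ with $|\alpha-r/j|<1/(2j^2)$ equals a convergent) gives $j=\ell q_n$ and $\|j\alpha\|=\ell|q_n\alpha-p_n|\ge\ell/(2q_{n+1})$ for some $\ell$ and $n$. On the other hand, $\|j\phi\|\le\ell\|q_n\phi\|\le C\ell e^{\gamma'q_n}/q_{n+1}$ by \eqref{delta}. This proves \eqref{allj}.

Since $\|jk\|\le\|j\phi\|+|m|\,\|j\alpha\|$, it follows from \eqref{Z} and \eqref{allj} that the coefficients of
\[
Y=\sum_{j\ne0}\frac{z_j}{e^{2\pi ij\alpha}-1}\,S^j
\]
are $O(e^{-(\gamma-\gamma')|j|})$. So $Y$ is bounded in the norm $\sup_je^{\rho|j|}|c_j|$ whenever $0<\rho<\gamma-\gamma'$. If $\mathbf e_m$ is the $m$th basis vector, then $c=e^Y\mathbf e_m$ is nonzero and decays exponentially. As $TYT^{-1}=Y+Z$, it solves \eqref{ceq}. By \eqref{factor}, $(1-U)c$ is an exponentially decaying eigenfunction. It is unique up to a factor, by constancy of the Wronskian.

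Conversely, suppose that $E$ has an exponentially decaying eigenfunction. Then $E\in Q$ by part (2), so $\|qt\|\le C/q_{n+1}$. With $c$ from Lemma \ref{cayley}, the function $f(x)=\sum_jc_je^{2\pi ijx}$ is analytic on $\R/\Z$, and \eqref{ceq} reads
\[
f(x+\alpha)=e^{2\pi it+\zeta(x)}f(x),\qquad \zeta(x)=\sum_{j\ne0}z_je^{2\pi ijx}.
\]
The zero set of $f$ is finite and invariant under the rotation, hence empty. So $g=f'/f$ is analytic, and $g(x+\alpha)-g(x)=\zeta'(x)$. Comparing the $q$th Fourier coefficients gives $|b|\le Ce^{-\varepsilon q}/q_{n+1}$ for some $\varepsilon\in(0,\gamma)$. By \eqref{sizes},
\[
\|q\phi\|\le\|qk\|+\|qt\|\le Ce^{(\gamma-\varepsilon)q}/q_{n+1},
\]
and so $\delta\le\gamma-\varepsilon<\gamma$. \qed

\appendix
\section{Proof of Lemma \ref{schnol}}

Let $\mu$ be the spectral measure of $\psi\in\ell^2$. For each $m$, the functional $f\mapsto(f(h)\psi)_m$ has norm at most one on $L^2(\mu)$. Hence $(f(h)\psi)_m=\int fu_m\,d\mu$ for some function $u_m$ with $\int|u_m|^2d\mu\le1$. It follows that $\sum_m|u_m(E)|^2/(1+m^2)<\infty$, and so $u(E)\in X_1$, for $\mu$-almost every $E$. For bounded Borel sets $B$, taking $f(E)=1_B(E)$ and $f(E)=E1_B(E)$ gives
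\[
\int_B(hu(E))_m\,d\mu(E)=\big(h1_B(h)\psi\big)_m=\int_BEu_m(E)\,d\mu(E).
\]
Thus $hu(E)=Eu(E)$ almost everywhere. Finally, the set $B=\{E:u(E)=0\}$ satisfies $1_B(h)\psi=0$, so $\mu(B)=0$. \qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{Ber} Ju.~M. Berezanskii, \emph{Expansions in Eigenfunctions of Selfadjoint Operators}, Transl. Math. Monogr. 17, Amer. Math. Soc., 1968.

\bibitem{FW} B. Fayad and A. Windsor, A dichotomy between discrete and continuous spectrum for a class of special flows over rotations, \emph{J. Mod. Dyn.} 1 (2007), 107--122.

\bibitem{FP} A.~L. Figotin and L.~A. Pastur, An exactly solvable model of a multidimensional incommensurate structure, \emph{Comm. Math. Phys.} 95 (1984), 401--425.

\bibitem{GFP} D.~R. Grempel, S. Fishman and R.~E. Prange, Localization in an incommensurate potential: an exactly solvable model, \emph{Phys. Rev. Lett.} 49 (1982), 833--836.

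\bibitem{HJY} R. Han, S. Jitomirskaya and F. Yang, Anti-resonances and sharp analysis of Maryland localization for all parameters, arXiv:2205.04021.

\bibitem{JK1} S. Jitomirskaya and I. Kachkovskiy, Sharp arithmetic localization for quasiperiodic operators with monotone potentials, arXiv:2407.00703.

\bibitem{JK2} S. Jitomirskaya and I. Kachkovskiy, Sharp arithmetic delocalization for quasiperiodic operators with potentials of semi-bounded variation, arXiv:2408.16935.

\bibitem{JLS} S. Jitomirskaya, N. Levi and T. Stoiber, (Sharp arithmetic) localization beyond transversality, arXiv:2610.17139.

\bibitem{JL} S. Jitomirskaya and W. Liu, Arithmetic spectral transitions for the Maryland model, \emph{Comm. Pure Appl. Math.} 70 (2017), 1025--1051; arXiv:1611.10027.

\bibitem{JY1} S. Jitomirskaya and F. Yang, Singular continuous spectrum for singular potentials, \emph{Comm. Math. Phys.} 351 (2017), 1127--1135.

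\bibitem{JY2} S. Jitomirskaya and F. Yang, Pure point spectrum for the Maryland model: a constructive proof, \emph{Ergodic Theory Dynam. Systems} 41 (2021), 283--294.

\bibitem{KL} C. Kraaikamp and P. Liardet, Good approximations and continued fractions, \emph{Proc. Amer. Math. Soc.} 112 (1991), 303--309.

\bibitem{Lar} G. Larcher, A convergence problem connected with continued fractions, \emph{Proc. Amer. Math. Soc.} 103 (1988), 718--722.

\bibitem{Simon} B. Simon, Almost periodic Schr\"odinger operators. IV. The Maryland model, \emph{Ann. Physics} 159 (1985), 157--183.

\bibitem{SS} B. Simon and T. Spencer, Trace class perturbations and the absence of absolutely continuous spectra, \emph{Comm. Math. Phys.} 125 (1989), 113--125.

\end{thebibliography}

\end{document}
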